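\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Ind}{Ind}
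\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Poles of Degenerate Eisenstein Series]{Poles of Degenerate Eisenstein Series on Split Groups of Type $E_n$ via a Slodowy Slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper does two things:
\begin{enumerate}
\item It gives a short proof, without machine computation, of the theorem of Halawi and Segal on the poles of degenerate Eisenstein series on $E_6$, $E_7$ and $E_8$ and the square-integrability of their residues.
\item It derives their tables from one rule, which holds for all split, simple, simply-connected groups and allows arbitrary ramification at the finite places.
\end{enumerate}
Part I identifies the values of the local intertwining operators with equivariant cohomology classes on a smooth variety. Part II writes the constant term as an integral over that variety. Two conditional entries of the tables become unconditional, and two square-integrability entries are corrected. We also determine exactly which $L$-values must be non-zero for each listed pole to occur.
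\end{abstract}

\maketitle

\section*{Introduction}

In \cite{HS}, Halawi and Segal describe the degenerate residual spectrum of the split simply-connected groups of type $E_n$. Their central result, stated once for each group in \cite[Chapter 4]{HS}, lists the poles of the degenerate Eisenstein series in the right half-plane, their orders, and which of the residues are square-integrable. We give a new proof of this result.

Let $G$ be a split, simple, simply-connected group over a number field $F$. Let $P$ be a maximal parabolic subgroup with Levi subgroup $M$ and fundamental weight $\varpi$, and let $\chi$ be a Hecke character of finite order. A section $f$ of the normalized induced representation $I(s,\chi)=\Ind_P^G(\chi|\cdot|^s\circ\varpi)$ defines the series
\[
E(f,s,g)=\sum_{\gamma\in P(F)\backslash G(F)}f_s(\gamma g).
\]
Its \emph{order} at $s_0$ is the largest order of pole there as $f$ varies. Its \emph{residue} is the space of the corresponding leading Laurent coefficients.

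The answer is expressed in the dual group. Write $\bigoplus_{j\geq1}\fr_j$ for the nilradical of the dual parabolic subalgebra, graded by $\varpi$. Decompose each $\fr_j$ under a principal $\mathfrak{sl}_2$ of the dual Levi subalgebra, and call the irreducible summands \emph{strings}. Summing over the $j$ for which $\chi^j$ is trivial, put
\begin{equation}\tag{$*$}\label{eq:d}
\begin{split}
d&=\textstyle\sum_j\#\{\text{strings of dimension $2js_0-1$ in }\fr_j\},\\
d'&=\textstyle\sum_j\#\{\text{strings of dimension $2js_0+1$ in }\fr_j\}.
\end{split}
\end{equation}
The rule is that \emph{the order at $s_0$ is $d$, and the residue is square-integrable if and only if $d=d'+1$}. The precise statements are Theorems \ref{thm:general} and \ref{thm:E}.

The difficulty is cancellation. For $E_8$ the constant term has up to $483{,}840$ summands, and poles of order $21$ can add up to a pole of order $5$. In \cite{HS} the cancellations are checked by computer, using the structure of the local representations found in \cite{HSloc}. We show instead that the constant term is the localization formula for an integral over a smooth variety $X$, which is proper over a $d$-dimensional affine space. Each place contributes one cohomology class to the integrand. The bound $d$ is then immediate, and the exponents of the residue can be read from a general fibre. The only local representation theory we need is that of $SL_2$.

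The paper is arranged as follows:
\begin{itemize}
\item Section \ref{sec:background} fixes notation and states the standard facts we use.
\item Section \ref{sec:variety} constructs $X$.
\item Section \ref{sec:local} identifies the local factors with cohomology classes on $X$.
\item Section \ref{sec:method} proves the rule, and Section \ref{sec:results} evaluates it for $E_n$.
\item Appendix \ref{sec:zeros} treats real zeros of $L$-functions.
\end{itemize}

Our statement compares with that of \cite{HS} as follows:
\begin{itemize}
\item At the Archimedean places we keep the convention under which \cite{HS} is unconditional: $\chi$ is unramified there and the sections are generated by the spherical one. Nothing is assumed at the finite places or about root numbers.
\item The upper bound $d$ is unconditional. To attain it one needs certain values $L(x,\chi^j)$ with $0<x<1$ to be non-zero. Of these, only $\zeta_F(\frac12)$ appears among the assumptions in \cite[Section 1.10]{HS}. Proposition \ref{prop:sharp} proves each entry of the tables under a condition which is also \emph{necessary} for that entry.
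\item For $E_8$ and trivial $\chi$, the entries $(P_2,\frac12)$ and $(P_5,\frac12)$ depend in \cite{HS} on an unproved local irreducibility statement. We do not need it.
\item Two residues marked as square-integrable in \cite{HS} are not; see Remark \ref{rem:correction}.
\item We do not revisit the later chapters of \cite{HS}, which decompose the residues and compare them with one another.
\end{itemize}

Several ingredients come from earlier work:
\begin{itemize}
\item For trivial $\chi$ and the spherical section, the formula for $d$ is due to Hegde \cite{He1}. That case does not imply the general one: $\chi$ may ramify, and the spherical vector need not generate $I(s_0,1)$.
\item Explaining cancellations among Gindikin--Karpelevich factors by equivariant localization in the dual group is the idea of Kazhdan and Okounkov \cite{KO}. Lemma \ref{lem:GK} is a version of their $\zeta$-genus. Hegde \cite{He2} used their idea to prove the square-integrability of spherical residues, which Miller \cite{Mil} had checked by computer. These works treat everywhere unramified forms.
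\item The first half of Lemma \ref{lem:L2} is the argument of \cite[Section 3]{He2}, which goes back to Kazhdan and Lusztig \cite{KL}. The condition $d=d'+1$ is the residual point condition of Heckman and Opdam \cite{HO}.
\item Proposition \ref{prop:local} is the step that handles ramification. Its model is the geometric construction of standard modules for Hecke algebras \cite{KL,Lu}; see also \cite{Ciu}, where graded Slodowy slices appear. The operators in its proof imitate the generators of quiver Hecke algebras \cite{Rou}. We prove the proposition directly and use none of these theories.
\end{itemize}

\part*{Part I. Preliminaries}

\section{Background Theory}\label{sec:background}

\subsection{Groups and Characters}
Fix a split maximal torus and a Borel subgroup $T\subset B\subset P$, with Weyl group $W$. Let $\fg$ be the Lie algebra of the complex dual group $G^\vee$, with Cartan subalgebra $\ft=X^*(T)\otimes\C$. A \emph{root} always means a root of $\fg$, that is, a coroot of $G$. The element $\varpi\in\ft$ gives the decomposition $\fg=\bar\fn\oplus\fm\oplus\fn$, with $\fn=\bigoplus_{j\geq1}\fr_j$. Let $\Delta_M$ be the set of simple roots of $\fm$, and put
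\[
W^M=\{w\in W: w\Delta_M>0\},\qquad R(w)=\{\alpha>0:w\alpha<0\}.
\]
If $w\in W^M$ and $\alpha\in R(w)$, then $\alpha(\varpi)>0$.

Let $(e,h,\bar e)$ be a principal $\mathfrak{sl}_2$-triple in $\fm$, where $e$ is a sum of root vectors for $-\Delta_M$ and $h=-2\rho_M\in\ft$.

We allow $\chi$ to be any unitary Hecke character which is unramified at the Archimedean places. By absorbing $|\cdot|^{i\operatorname{Im}s_0}$ into $\chi$, we may assume that \emph{$s_0$ is real and positive}. Put $t=s-s_0$. Let $\cO$ be the ring of holomorphic germs at $t=0$, and let $\cK$ be its field of fractions.

Characters are written additively, and a complex number $y$ also denotes the character $|\cdot|^y$. Thus $0$ is the trivial character and $1$ is $|\cdot|$. For a character $\mu$ of $T$ we write $\alpha(\mu)$ for $\mu\circ\alpha$. We write $L(\nu)$ for the completed $L$-function $L(0,\nu)$. Put
\[
\lambda=s_0\varpi+h/2,\qquad \xi=\chi\circ\varpi+\lambda,\qquad \xi_s=\xi+t\varpi .
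\]
Then $I(s,\chi)\subset\Ind_B^G\xi_s$.

Let $\fg_\nu$ be the sum of the root spaces with $\alpha(\xi)=\nu$, together with $\ft$ if $\nu=0$. Thus $e\in\fg_1$. A string in $\fg$ contributes $1$ to $\dim\fg_0-\dim\fg_1$ if its highest vector lies in $\fg_0$, contributes $-1$ if its lowest vector lies in $\fg_1$, and contributes $0$ otherwise. The strings of the second kind are the $d$ strings counted in \eqref{eq:d}. Those of the first kind are the centre of $\fm$ and the duals of the $d'$ strings. Hence
\begin{equation}\label{eq:dim}
\dim\fg_0-\dim\fg_1=1+d'-d.
\end{equation}

\subsection{Intertwining Operators}
Use the standard additive character, self-dual measures and the Tits representatives of $W$. Let $M_v(w,\mu)$ be the standard intertwining operator on $\Ind_B^G\mu$ at a place $v$, and put
\[
N_v(w,\mu)=\prod_{\alpha\in R(w)}\frac{\epsilon_v(\alpha(\mu))\,L_v(1+\alpha(\mu))}{L_v(\alpha(\mu))}\cdot M_v(w,\mu).
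\]
These operators satisfy $N_v(ww',\mu)=N_v(w,w'\mu)N_v(w',\mu)$. For unramified $\mu$, they preserve the normalized spherical vectors at the Archimedean places and at almost all finite places.

Let $v$ be finite and let $\alpha$ be simple. Restrict functions to the standard maximal compact subgroup $K$, and consider the vectors fixed by a principal congruence subgroup. For $z\in\ft$, the operator $N_v(s_\alpha,\mu+z)$ then becomes a matrix $\mathsf N_\mu(y)$ of meromorphic functions of $y=\alpha(z)$. It has the following properties, all of which are statements about $SL_2$:
\begin{enumerate}
\item[(R1)] If $\alpha(\mu)\neq-1$, then $\mathsf N_\mu$ is holomorphic at $y=0$.
\item[(R2)] If $\alpha(\mu)=0$, then $\mathsf N_\mu(0)$ is the identity.
\item[(R3)] If $\alpha(\mu)=-1$, then the pole at $y=0$ is at most simple. Its residue kills the functions which are left invariant under the $SL_2$ attached to $\alpha$.
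\end{enumerate}
For the facts in this subsection see \cite{KS,Win}.

\subsection{Eisenstein Series and Their Constant Terms}
The constant term of $E(f,s)$ along $B$ is $\sum_{w\in W^M}M(w,\xi_s)f$. For $f=\otimes f_v$, the functional equation of $L$ puts it in the form
\begin{equation}\label{eq:CT}
\sum_{w\in W^M}c(w)\prod_v\bigl(N_v(w,\xi_s)f_v\bigr)(g_v),\qquad
c(w)=\prod_{\alpha\in R(w)}\frac{L(1-\alpha(\xi_s))}{L(1+\alpha(\xi_s))}.
\end{equation}
The Laurent coefficients of $E$ are automorphic forms with cuspidal support on $B$. Such a form vanishes if and only if its constant term along $B$ vanishes \cite[I.3.4]{MW}. By Langlands' criterion \cite[I.4.11]{MW}, it is square-integrable if and only if each of its exponents $\mu$ is \emph{negative}. This means that $\omega(\Real\mu)<0$ for every non-zero dominant weight $\omega$ of $\fg$.

\subsection{Standing Conventions}\label{sec:conventions}
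A \emph{section} is a finite $\cO$-linear combination of pure tensors $\otimes f_v$ of the following kind. At a finite place, $f_v$ is any standard section, and it is the normalized spherical section for almost all $v$. At an Archimedean place, $f_v$ is obtained from the spherical section by an element of the enveloping algebra.

The following condition is assumed only where we say so:
\begin{equation}\tag{NV}\label{eq:NV}
L(\alpha(\xi))\neq0\quad\text{for every root }\alpha .
\end{equation}
A pole counts as non-zero, so only the roots with $0<\alpha(\lambda)<1$ matter. In particular, \eqref{eq:NV} holds if every $\alpha(\lambda)$ is an integer. It also holds if $F=\mathbb Q$ and $\chi$ is trivial.

\section{A Variety Attached to the Dual Group}\label{sec:variety}

Everything in this section applies equally to $\chi$ and to a local component $\chi_v$.

\subsection{The Slice and Its Fixed Locus}
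Let $\tN$ be the variety of pairs $(x,\fb)$, where $\fb$ is a Borel subalgebra of $\fg$ and $x\in[\fb,\fb]$. The Slodowy slice $S=e+\ker\ad\bar e$ is transverse to all adjoint orbits \cite[7.4]{Slo}. Its preimage $\tS\subset\tN$ is therefore smooth, and on $\tS$ there is an exact sequence
\begin{equation}\label{eq:tangent}
0\to T\tS\to T\tN\to\fg/\ker\ad\bar e\to0 .
\end{equation}
The torus $\TT=\C^\times\times\C^\times$ acts on $\tS$ by
\[
(u,y)\cdot(x,\fb)=(y^{-2}\Ad(g)x,\ \Ad(g)\fb),\qquad g=\varpi(u)h(y).
\]
Send the character $u^jy^k$ of $\TT$ to the character $\chi^j|\cdot|^{js_0+k/2}$. Let $A\subset\TT$ be the common kernel of those characters whose image is trivial. We identify the characters of $A$ with their images. Then $y^2$ becomes $1$, and $\fg_\nu$ is the $\nu$-eigenspace of $A$ acting through $\Ad(g)$. The image of $A$ in $G^\vee$ contains $\exp(\C\lambda)$. It is central in the connected subgroup $G_0$ with Lie algebra $\fg_0$.

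Define
\[
X=\tS^A,\qquad \pi:X\to S_1=S\cap\fg_1,\quad \pi(x,\fb)=x .
\]
The variety $X$ is smooth and quasi-projective, and $\pi$ is proper. The affine space $S_1$ is spanned, over the origin $e$, by the lowest vectors of strings which lie in $\fg_1$. So $\dim S_1=d$ and $S_1\subset e+\fn$.

From now on $\C^\times$ denotes the first factor of $\TT$. It acts on $S_1$ with positive weights. At a fixed point of $\C^\times$ in $X$ we thus have $x=e$ and $\lambda,\varpi\in\fb$. The common centralizer of $\lambda$ and $\varpi$ is $\ft$, so $\fb\supset\ft$. Hence the fixed points are
\[
(e,\fb_w),\qquad \fb_w=w^{-1}\fb^-,\quad w\in W^M,
\]
where $\fb^-$ is the negative Borel subalgebra. We denote them simply by $w$.

For $\gamma$ in the root lattice, let $\mathcal E_\gamma$ be the homogeneous line bundle on the flag variety which has weight $\gamma$ at $\fb^-$. The group $A$ acts on its fibre at $w$ by $\gamma(w\xi)$, and this character is locally constant on $X$. Every component of $X$ contains a fixed point, because $\pi$ is proper. We obtain a decomposition into open and closed subsets
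\[
X=\bigsqcup_\mu X_\mu,\qquad\text{where } w\in X_\mu\iff w\xi=\mu .
\]

\subsection{Tangent Weights}
Let $\cV_\nu$ be the $\nu$-eigenbundle of $A$ in $T\tS|_X$, so that $\cV_0=TX$. For a root $\beta$, let $[\beta]$ be the character of $\TT$ on its root space, and put $[\beta-1]=y^{-2}[\beta]$. The weights of $T_w\tN$ are $[\beta]$ and $[-\beta-1]$, for the roots with $w\beta>0$. By \eqref{eq:tangent}, the rank of $\cV_\nu$ is constant on each $X_\mu$, and
\begin{equation}\label{eq:weights}
T_w\tS=T_1\tS+\sum_{\alpha\in R(w)}\bigl([-\alpha]-[\alpha]+[\alpha-1]-[-\alpha-1]\bigr)
\end{equation}
as virtual $\TT$-modules.

\begin{Lem}\label{lem:T1}
No character $\nu$ of $A$ on $T_1\tS$ satisfies $-1\leq\Real\nu\leq0$.
\end{Lem}

\begin{proof}
In \eqref{eq:tangent}, identify $\fg/\ker\ad\bar e$ with $[\fg,e]$, and consider $\fm$, $\fn$ and $\bar\fn$ separately. The contribution of $\fm$ is zero, because $e$ is regular in $\fm$. That of $\fn$ is $\fn\cap\ker\ad e$. That of $\bar\fn$ is $\bar\fn/[\bar\fn,e]$, twisted by $y^{-2}$. So a string of dimension $k$ in $\fr_j$ and its dual contribute characters with real parts $js_0+\frac{k-1}2>0$ and $-1-js_0-\frac{k-1}2<-1$.
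\end{proof}

It follows from \eqref{eq:weights} that the number of negative $\C^\times$-weights on $T_wX$ is
\begin{equation}\label{eq:delta}
\delta(w)=\#\{\alpha\in R(w):\alpha(\xi)=0\}-\#\{\alpha\in R(w):\alpha(\xi)=-1\}.
\end{equation}

\subsection{Equivariant Cohomology}
Identify $H^*_{\C^\times}(\mathrm{pt})$ with $\C[t]$. By restriction to the fixed points, a class in $H^*_{\C^\times}(X)$ gives a function $W^M\to\C[t]$. Let $\cH$ be the $\cO$-span of these functions. \emph{It is a ring.}

We write $\Eu$ for the equivariant Euler class. For a proper equivariant map $q$ of smooth varieties with finitely many fixed points, the localization formula \cite[Chapter 5]{AF} reads
\begin{equation}\label{eq:loc}
\frac{(q_*\phi)(b)}{\Eu(T_b)}=\sum_{q(a)=b}\frac{\phi(a)}{\Eu(T_a)},
\end{equation}
where $a$ and $b$ are fixed points.

Let $\cP$ be the ring of functions $p(w)=p_{w\xi}(t\,w\varpi)$ on $W^M$, where $p_\mu$ is a holomorphic germ at $0\in\ft$ for each $\mu\in W\xi$.

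\begin{Lem}\label{lem:BB}
There are elements $\phi_w\in\cH$, for $w\in W^M$, such that $\det(\phi_w(w'))$ has order $\sum_w\delta(w)$ at $t=0$. Moreover, $\cP\subset\cH$.
\end{Lem}

\begin{proof}
The attracting set of $w$ is smooth and locally closed, and its tangent space at $w$ is the positive part of $T_wX$ \cite{BB}. Let $\phi_w$ be the class of its closure. Then $\phi_w(w)$ is a non-zero multiple of $t^{\delta(w)}$. If we order the fixed points by their weights on an equivariant ample line bundle, the matrix $(\phi_w(w'))$ is triangular. This proves the first claim.

In particular, $\cH$ contains all functions divisible by a large power of $t$. It also contains the indicator function of each $X_\mu$, and the Chern classes $c_1(\mathcal E_\gamma)(w)=\gamma(t\,w\varpi)$. Taylor expansion now gives $\cP\subset\cH$.
\end{proof}

\section{Local Degenerate Principal Series}\label{sec:local}

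Fix a finite place $v$. In this section $\xi$, $A$, $X$, $\delta$, $\cH$ and $\cP$ are formed with $\chi_v$. For an $\cO$-linear combination $f$ of standard sections of $I_v(s,\chi_v)$, define
\[
\phi_f:W^M\to\cK,\qquad \phi_f(w)=\bigl(N_v(w,\xi_s)f\bigr)(1).
\]

\begin{Prop}\label{prop:local}
The functions $\phi_f$ are exactly the elements of $\cH$.
\end{Prop}

We show that both sets have three properties which at most one $\cO$-module can have.

Let $\alpha$ be a simple root and $w\in W^M$, and put $a=\alpha(t\,w\varpi)$. Either $s_\alpha w\in W^M$ and $a\neq0$, or else $w^{-1}\alpha\in\Delta_M$. In the second case $a=0$ and $\alpha(w\xi)=-1$. Define an operator on functions $\phi:W^M\to\cK$ by
\[
(D_\alpha\phi)(w)=
\begin{cases}
a\,\phi(s_\alpha w)&\text{if }\alpha(w\xi)=-1,\\
\bigl(\phi(s_\alpha w)-\phi(w)\bigr)/a&\text{if }\alpha(w\xi)=0,\\
\phi(s_\alpha w)&\text{otherwise.}
\end{cases}
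\]
The first line is read as $0$ when $a=0$.

\begin{Lem}\label{lem:unique}
At most one $\cO$-module $\Lambda$ of functions $W^M\to\cK$ has the following properties:
\begin{enumerate}
\item[(i)] $\phi(1)\in\cO$ for all $\phi\in\Lambda$.
\item[(ii)] $D_\alpha\Lambda\subset\Lambda$ for every simple root $\alpha$.
\item[(iii)] There are $\phi_w\in\Lambda$ such that $\det(\phi_w(w'))$ has order $\sum_w\delta(w)$.
\end{enumerate}
Any family as in (iii) is a basis of this module.
\end{Lem}

\begin{proof}
For each $w\in W^M$ choose a reduced word $w=s_{\alpha_k}\cdots s_{\alpha_1}$, and put
\[
b_w(\phi)=(D_{\alpha_1}\cdots D_{\alpha_k}\phi)(1).
\]
The roots $s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i$ run through $R(w)$. By \eqref{eq:delta}, $b_w(\phi)$ is therefore a non-zero constant times $t^{-\delta(w)}\phi(w)$, plus a $\cK$-linear combination of values of $\phi$ at shorter elements. So $\det(b_w(\phi_{w'}))$ has order $0$.

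By (i) and (ii), $\Lambda$ lies in $\Lambda'=\{\phi:b_w(\phi)\in\cO\text{ for all }w\}$. The $b_w$ are coordinates on the free module $\Lambda'$, so the $\phi_w$ form a basis of $\Lambda'$. Hence $\Lambda=\Lambda'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
\emph{Step 1: $\cH$ has the three properties.} Property (i) is clear, and (iii) is Lemma \ref{lem:BB}.

For (ii), let $(x,\fb)\in X_\mu$, and let $\mathfrak p\supset\fb$ be the minimal parabolic subalgebra of type $\alpha$. The Borel subalgebras of $\mathfrak p$ form a projective line, and $A$ acts on its tangent space at $\fb$ by $\alpha(\mu)$. On the quotient of $[\fb,\fb]$ by the nilradical of $\mathfrak p$, it acts by $-\alpha(\mu)$. Since $x\in\fg_1$, the element $x$ lies in the nilradical of $\mathfrak p$ unless $\alpha(\mu)=-1$. There are three cases.
\begin{itemize}
\item Suppose that $\alpha(\mu)=0$. The whole line is fixed by $A$, so $X_\mu$ is a union of such lines. Thus $q:(x,\fb)\mapsto(x,\mathfrak p)$ is a $\mathbb P^1$-bundle onto a smooth variety. By \eqref{eq:loc}, $D_\alpha=-q^*q_*$ on $X_\mu$.
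\item Suppose that $\alpha(\mu)\neq0,-1$. The line has exactly one other $A$-fixed point $\fb'$. The map $\iota(x,\fb)=(x,\fb')$ is a proper equivariant morphism $X_\mu\to X_{s_\alpha\mu}$ which sends $w$ to $s_\alpha w$. So $D_\alpha=\iota^*$ on $X_\mu$.
\item Suppose that $\alpha(\mu)=-1$. The previous case provides $\iota:X_{s_\alpha\mu}\to X_\mu$. If $w=\iota(s_\alpha w)$ and $\beta=w^{-1}\alpha$, then
\[
T_w\tS-T_{s_\alpha w}\tS=[\beta]-[-\beta]+[-\beta-1]-[\beta-1].
\]
Only $[-\beta-1]$ is trivial on $A$, and its Euler class is $-a$. By \eqref{eq:loc}, $D_\alpha=-\iota_*$ on $X_\mu$; both sides vanish at $w$ if $s_\alpha w\notin W^M$.
\end{itemize}

\emph{Step 2: the span $\Lambda$ of the products $p\phi_f$, with $p\in\cP$, has properties (i) and (ii).} Property (i) holds because $\phi_f(1)=f(1)$.

Define $\mathsf B_\mu(y)$ to be $y\mathsf N_\mu(y)$, $(\mathsf N_\mu(y)-1)/y$ or $\mathsf N_\mu(y)$, according as $\alpha(\mu)$ is $-1$, $0$ or neither. By (R1)--(R3), this matrix is holomorphic at $0$. We claim that
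\begin{equation}\label{eq:B}
(D_\alpha\phi_f)(w)=\bigl(\mathsf B_{w\xi}(a)\,N_v(w,\xi_s)f\bigr)(1).
\end{equation}
If $s_\alpha w\in W^M$, this is the cocycle relation. Otherwise $s_\alpha w=ws_\beta$ with $\beta\in\Delta_M$. Take the residue of the identity $N_v(s_\alpha)N_v(w)=N_v(w)N_v(s_\beta)$ along $\beta=-1$, at the point $\xi_s$ with $s$ generic. By (R3), the residue of $N_v(s_\beta)$ kills $f$. So both sides of \eqref{eq:B} vanish.

Expanding the matrix product in \eqref{eq:B} gives a finite sum $D_\alpha\phi_f=\sum_kp_k\phi_{k\cdot f}$, with $k\in K$ and $p_k\in\cP$. Finally, the definition of $D_\alpha$ gives
\[
D_\alpha(p\phi)=p'D_\alpha\phi+p''\phi .
\]
Here $p'_\mu(z)=p_{s_\alpha\mu}(s_\alpha z)$, while $p''_\mu$ is $(p'_\mu-p_\mu)/\alpha$ if $\alpha(\mu)=0$ and is $0$ otherwise. Both $p'$ and $p''$ lie in $\cP$. This proves (ii).

\emph{Step 3: $\Lambda$ has property (iii).} Let $w\in W^M$. The Bruhat cells $P\backslash Pw'^{-1}B$ with $w'\neq w$ and $\ell(w')\leq\ell(w)$ form a closed set which does not contain $Pw^{-1}$. Choose a small principal congruence subgroup $K'$ such that $Pw^{-1}K'$ misses this set. Let $f_w$ be the standard section which is supported on $Pw^{-1}K'$ and equals $1$ on $w^{-1}K'$.

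The value $(M_v(w')f_w)(1)$ is an integral over the cell of $w'$. It vanishes for the elements $w'$ above, and it is a non-zero constant for $w'=w$. The local factor $L_v(\nu)$ has no zeros, and it has a pole, which is simple, exactly when $\nu=0$. So the normalizing factor of $N_v(w,\xi_s)$ has order $\delta(w)$. The matrix $(\phi_{f_w}(w'))$ is thus triangular, with diagonal entries of order $\delta(w)$.

By Lemma \ref{lem:unique}, $\Lambda=\cH$, and the $\phi_{f_w}$ form a basis of it. Since $f\mapsto\phi_f$ is $\cO$-linear, the proposition follows.
\end{proof}

\part*{Part II. Poles of Degenerate Eisenstein Series}

\section{The Method}\label{sec:method}

We return to the global character $\chi$, and mark the local objects with a subscript $v$. Since $A_v\subset A$, we have $X\subset X_v$, and the two varieties have the same $\C^\times$-fixed points. Restriction of classes gives $\cH_v\subset\cH$.

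\subsection{The Gindikin--Karpelevich Factors}

\begin{Lem}\label{lem:GK}
We have
\[
c(w)=\frac{p(w)Z(w)}{\Eu(T_wX)},
\]
where $p\in\cP$ satisfies $p_\mu(0)\neq0$ for all $\mu$, and $Z$ is a product of positive powers of Euler classes $\Eu(\cV_\nu)$. The product has one factor for each pair $\{\nu,-1-\nu\}$ with $L(1+\nu)=0$, and either member of the pair may be used. Under \eqref{eq:NV}, $Z=1$.
\end{Lem}

\begin{proof}
Put $\nu^*=-1-\nu$, and write $L(1+\nu+y)=y^{m(\nu)}L_\nu^\circ(y)$ with $L_\nu^\circ$ holomorphic and non-zero at $0$. The functional equation gives $m(\nu)=m(\nu^*)$. We have $m(0)=m(-1)=-1$. For all other $\nu$ we have $m(\nu)\geq0$, with equality unless $-1<\Real\nu<0$. If $\nu=\nu^*$, then $m(\nu)$ is even, because trivial and quadratic Hecke characters have root number $1$.

For a root $\beta$, let $\{\beta\}_\nu$ be $\beta(t\varpi)$ if $\beta(\xi)=\nu$, and $1$ otherwise. Put
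\[
Q_\nu(w)=\prod_{\alpha\in R(w)}\frac{\{-\alpha\}_\nu}{\{\alpha\}_\nu},\qquad
\Psi_\mu(z)=\prod_{\beta>0}L^\circ_{\beta(\mu)}(\beta(z)).
\]
The set $\{\beta:w\beta>0\}$ is obtained from the positive roots by replacing $R(w)$ with $-R(w)$. Hence the degree of $Q_\nu(w)$ in $t$ depends only on $w\xi$, and
\[
c(w)=\frac{\Psi_{w\xi}(t\,w\varpi)}{\Psi_\xi(t\varpi)}\prod_\nu Q_\nu(w)^{m(\nu)} .
\]
For $-1\leq\Real\nu\leq0$, equation \eqref{eq:weights} and Lemma \ref{lem:T1} give
\[
\Eu(\cV_\nu)(w)=(-1)^{\deg Q_{\nu^*}(w)}\,Q_\nu(w)\,Q_{\nu^*}(w).
\]
Up to signs depending only on $w\xi$, the pair $\{0,-1\}$ therefore contributes $\Eu(T_wX)^{-1}$. Any other pair contributes $\Eu(\cV_\nu)^{m(\nu)}$, or $\Eu(\cV_\nu)^{m(\nu)/2}$ if $\nu=\nu^*$.

Let $p$ be the quotient of the two $\Psi$'s, multiplied by these signs. To see that $p\in\cP$, note that $\cO\subset\cP$. Indeed, for the Killing form, $t=(t\,w\varpi,w\lambda)/(\varpi,\lambda)$, and $w\lambda=\Real w\xi$.

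Finally, $\cV_\nu\neq0$ only if $\nu$ or $\nu^*$ equals $\beta(\xi)$ for a root $\beta$. So only finitely many factors of $Z$ differ from $1$, and none does under \eqref{eq:NV}.
\end{proof}

\subsection{The Order of the Pole}
Fix a general point $x\in S_1$, and put $Y_\mu=\pi^{-1}(x)\cap X_\mu$. By generic smoothness, $Y_\mu$ is either empty or a smooth projective subvariety of the flag variety, of pure dimension $\dim X_\mu-d$.

\begin{Prop}\label{prop:exponents}
For every section $f$, the function $t^dE(f,s)$ is holomorphic at $t=0$. Let $\Res(f)$ be its value there.
\begin{enumerate}
\item If $\mu$ is an exponent of $\Res(f)$, then $Y_\mu$ is non-empty and the image of $Z$ in $H^*(Y_\mu)$ is non-zero.
\item If $Y_\mu$ is non-empty and $Z=1$ on $X_\mu$, then $\mu$ is an exponent of $\Res(f)$ for some $f$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $f$ be a pure tensor, fix $g$, and let $\phi(w)$ be the product over $v$ in \eqref{eq:CT}. Almost all of its factors equal $1$. Each finite factor lies in $\cH$, by Proposition \ref{prop:local} applied to $g_v\cdot f_v$. Each Archimedean factor is a derivative at $g_v$ of the spherical vector of $\Ind_B^G(w\xi+t\,w\varpi)$, so it lies in $\cP\subset\cH$. As $\cH$ is a ring, $\phi\in\cH$.

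By Lemma \ref{lem:GK} and \eqref{eq:loc}, the part of the constant term which belongs to $\mu$ is
\begin{equation}\label{eq:main}
\sum_{w\xi=\mu}c(w)\phi(w)=\sum_{w\in X_\mu}\frac{(pZ\phi)(w)}{\Eu(T_wX)}
=\frac{\pi_*\bigl(pZ\phi|_{X_\mu}\bigr)}{\Eu(T_eS_1)} .
\end{equation}
The numerator lies in $\cO$, and the denominator is a non-zero multiple of $t^d$. This proves the first assertion.

At $t=0$ the numerator becomes the non-equivariant push-forward, which is the ordinary integral $\int_{Y_\mu}pZ\phi$. This proves (1).

For (2), use Proposition \ref{prop:local} to choose $f_v$ with $\phi_{f_v}=1$ at every finite place. Take the spherical section at the Archimedean places, and take $g\in T(F_\infty)$. On $X_\mu$, the function $\phi(w)$ is then a non-zero constant times $\exp H(t\,w\varpi)$. Here $H$ is a real linear form on $\ft$, which is arbitrary as $g$ varies. Regard $H$ as a class of degree $2$ on the flag variety, and put $r=\dim Y_\mu$. The integral $\int_{Y_\mu}p\,e^H$ is a polynomial in $H$, and its part of degree $r$ is $p_\mu(0)\int_{Y_\mu}H^r/r!$. This part is non-zero when $H$ is ample, so the polynomial is non-zero.
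\end{proof}

\subsection{Square-Integrability of the Residue}
The group $G_0$ has finitely many orbits on $\fg_1$. Indeed, $\fg_1$ consists of nilpotent elements, so it meets finitely many adjoint orbits. Since $[\fg,x']\cap\fg_1=[\fg_0,x']$ for $x'\in\fg_1$, each $G_0$-orbit is open in the intersection of $\fg_1$ with an adjoint orbit.

Moreover, $G_0S_1$ is dense in $\fg_1$, because $\fg_1=[\fg_0,e]\oplus T_eS_1$. So our general point $x$ lies in the open orbit, and $[\fg_0,x]=\fg_1$. By \eqref{eq:dim}, $d\leq d'+1$, with equality exactly when $\ad x$ is injective on $\fg_0$.

By the graded Jacobson--Morozov theorem \cite[Section 2]{KL}, there is an $\mathfrak{sl}_2$-triple $(x,h',\bar x)$ with $h'\in\fg_0$ and $\bar x\in\fg_{-1}$. The element $z=\lambda-h'/2\in\fg_0$ is semisimple, has real eigenvalues, and centralizes the triple.

\begin{Lem}\label{lem:L2}
All $\mu$ with $Y_\mu\neq\emptyset$ are negative if and only if $d=d'+1$.
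\end{Lem}

\begin{proof}
Let $(x,\fb)\in Y_\mu$. In the irreducible $\fg$-module of lowest weight $-\omega$, the element $\lambda$ acts on the $\fb$-stable line by $-\omega(\Real\mu)$. So $\mu$ is negative if and only if $\lambda$ acts by a positive scalar on the $\fb$-stable line of every non-trivial irreducible module.

Suppose that $d=d'+1$. Then $z=0$, because $[z,x]=0$. A line as above is killed by $x$, so $\lambda=h'/2$ acts on it by a scalar $\geq0$. If this scalar were $0$, the triple would kill the line. The reductive group generated by the triple and the image of $A$ would then lie in the stabilizer of the line, which is a proper parabolic subgroup. It would therefore lie in a proper Levi subgroup. The centre of that Levi subgroup would give a non-zero element of $\fg_0$ commuting with $x$, a contradiction.

Suppose that $d\leq d'$. Let $\mathfrak c$ be the centralizer of the triple in $\fg_0$. It is reductive, and $z$ lies in its centre. It is non-zero: if $z=0$, then $\mathfrak c=\fg_0\cap\ker\ad x$. Let $\mathfrak a$ be a Cartan subalgebra of $\mathfrak c$, and let $\fl$ be the centralizer of $\mathfrak a$ in $\fg$. This is a proper Levi subalgebra containing the triple. Choose a parabolic subalgebra $\fl\oplus\fv$ such that the eigenvalues of $z$ on $\fv$ are $\leq0$.

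Take a Cartan subalgebra of $\fg_0$ containing $h'$ and $\mathfrak a$. Extend it to a Borel subalgebra $\fb\subset\fl\oplus\fv$ for which $h'$ is dominant in $\fl$. Then $\fb$ is $A$-stable and contains $x$, so $(x,\fb)\in Y_\mu$ for some $\mu$. The line $\bigwedge^{\dim\fv}\fv$ is $\fb$-stable and generates a non-trivial irreducible module. On it $\lambda$ acts by $\operatorname{tr}(z|\fv)\leq0$. So $\mu$ is not negative.
\end{proof}

\begin{Thm}\label{thm:general}
Let $G$ be split, simple and simply-connected, and let $s_0>0$.
\begin{enumerate}
\item The order of $E$ at $s_0$ is at most $d$. If $d=0$, then $E$ is holomorphic and not identically zero at $s_0$.
\item Under \eqref{eq:NV} the order is exactly $d$, and the residue is square-integrable if and only if $d=d'+1$.
\end{enumerate}
\end{Thm}

\begin{proof}
The bound is part of Proposition \ref{prop:exponents}. If $d=0$, then $Y_\xi=X_\xi$ is non-empty, and $Z=1$ on it by Lemma \ref{lem:T1}. So $\xi$ is an exponent of some $\Res(f)$.

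Assume \eqref{eq:NV}. By Proposition \ref{prop:exponents}, the exponents of the forms $\Res(f)$ are exactly the $\mu$ with $Y_\mu\neq\emptyset$. There is at least one. Indeed, if $w_0$ is the longest element of $W^M$, then $x\in e+\fn\subset\fb_{w_0}$. So the order is $d$. The last claim follows from Lemma \ref{lem:L2} and Langlands' criterion.
\end{proof}

\section{Results for $E_6$, $E_7$ and $E_8$}\label{sec:results}

Number the maximal parabolic subgroups $P_i$ as in Bourbaki.

\begin{Thm}[cf.\ {\cite[Chapter 4]{HS}}]\label{thm:E}
Let $G$ be of type $E_n$ and let $\chi$ have finite order, with the conventions of Section \ref{sec:background}. Every pole of $E$ in $\Real s>0$ appears in the following table, and its order is at most the one listed. At a point where \eqref{eq:NV} holds, the order is the one listed, and the residue is square-integrable unless the entry has a star.
\end{Thm}

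The order is given in brackets when it exceeds $1$. Proposition \ref{prop:sharp} replaces \eqref{eq:NV} with the exact condition.

{\small
\begin{longtable}{|c|c|c|p{9cm}|}
\hline $G$&$i$&order of $\chi$&poles\\ \hline\endhead
$E_6$&1, 6&1&3, 6\\ \hline
&2&1&1/2, 5/2*, 7/2, 11/2\\
&&2&1/2\\ \hline
&3, 5&1&3/2[2], 5/2*, 7/2*, 9/2\\
&&2&3/2\\ \hline
&4&1&1/2[2]*, 1*, 3/2[3], 5/2[2], 7/2\\
&&2&1/2*, 1*, 3/2\\
&&3&1/2\\ \hline\hline
$E_7$&1&1&1/2, 7/2, 11/2, 17/2\\
&&2&1/2\\ \hline
&2&1&1, 2*, 3*, 4*, 5, 7\\
&&2&2\\ \hline
&3&1&1/2[2], 3/2[2], 5/2[2], 7/2*, 9/2*, 11/2\\
&&2&1/2, 3/2, 5/2\\
&&3&1/2\\ \hline
&4&1&1/2*, 2/3*, 1[4], 3/2*, 2[3], 3[2], 4\\
&&2&1/2*, 1[2], 3/2*, 2\\
&&3&2/3*, 1\\
&&4&1/2\\ \hline
&5&1&1[3], 3/2*, 2[2]*, 3[2], 4*, 5\\
&&2&1*, 3/2*, 2\\
&&3&1\\ \hline
&6&1&1/2, 5/2[2], 7/2, 11/2*, 13/2\\
&&2&1/2, 5/2\\ \hline
&7&1&1, 5, 9\\ \hline\hline
$E_8$&1&1&1/2, 5/2, 7/2, 11/2*, 13/2, 17/2, 23/2\\
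&&2&1/2, 7/2\\ \hline
&2&1&1/2, 3/2[2], 5/2[2], 7/2[2], 9/2*, 11/2*, 13/2, 17/2\\
&&2&1/2, 3/2, 5/2, 7/2\\
&&3&3/2\\ \hline
&3&1&1/2*, 1*, 7/6*, 3/2[3], 2*, 5/2[2], 7/2[2], 9/2*, 11/2*, 13/2\\
&&2&1/2, 1*, 3/2*, 2*, 5/2, 7/2\\
&&3&7/6*, 3/2\\
&&4&1\\ \hline
&4&1&3/10*, 1/2[5], 3/4*, 5/6*, 1[2]*, 7/6*, 3/2[4], 2*, 5/2[3], 7/2[2], 9/2\\
&&2&1/2[3], 3/4*, 1[2]*, 3/2[2], 2*, 5/2\\
&&3&1/2[2], 5/6*, 7/6*, 3/2\\
&&4&1/2*, 3/4*, 1\\
&&5&3/10*, 1/2\\
&&6&1/2\\ \hline
&5&1&1/2[4], 5/6*, 1[2]*, 7/6*, 3/2[4], 2*, 5/2[3], 7/2[2], 9/2*, 11/2\\
&&2&1/2[2], 1[2]*, 3/2[2], 2*, 5/2\\
&&3&1/2*, 5/6*, 7/6*, 3/2\\
&&4&1/2, 1\\
&&5&1/2\\ \hline
&6&1&1/2*, 1[2], 2[3], 5/2*, 3[2], 4*, 5*, 6*, 7\\
&&2&1/2*, 1, 2*, 5/2*, 3\\
&&3&1, 2\\
&&4&1/2\\ \hline
&7&1&1/2[2], 3/2, 5/2, 9/2[2], 11/2, 17/2*, 19/2\\
&&2&1/2, 5/2, 9/2\\
&&3&1/2\\ \hline
&8&1&1/2, 11/2, 19/2, 29/2\\
&&2&1/2\\ \hline
\end{longtable}}

\begin{proof}
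At a non-real point, the twisted character $\chi|\cdot|^{i\operatorname{Im}s_0}$ has infinite order, so $d=0$. At a real point, Theorem \ref{thm:general} reduces the claim to listing the strings.

The $\fm$-modules $\fr_j$ are well known \cite{Lan}, and they are given below up to duals. The symbols $1,\dots,8$ denote standard modules of special linear algebras. The symbols $10$ and $14$ denote vector modules, and $16$, $32$ and $64$ denote half-spin modules. The symbols $27$ and $56$ denote the minuscule modules of $E_6$ and $E_7$.

To find the strings in $\fr_j$, count its roots by height. The dimensions of the strings form the partition conjugate to these counts. For tensor products one can use the Clebsch--Gordan rule instead. Semicolons separate $j=1,2,\dots$.

{\small
\begin{longtable}{|c|c|p{4.9cm}|p{5.3cm}|}
\hline $G$&$i$&modules $\fr_j$&dimensions of strings\\ \hline\endhead
$E_6$&1, 6&$16$&11,5\\
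&2&$\Lambda^36$; $1$&10,6,4; 1\\
&3, 5&$2{\otimes}\Lambda^25$; $5$&8,6,4,2; 5\\
&4&$2{\otimes}3{\otimes}3$; $3{\otimes}3$; $2$&6,4,4,2,2; 5,3,1; 2\\ \hline
$E_7$&1&$32$; $1$&16,10,6; 1\\
&2&$\Lambda^37$; $7$&13,9,7,5,1; 7\\
&3&$2{\otimes}\Lambda^26$; $\Lambda^26$; $2$&10,8,6,4,2; 9,5,1; 2\\
&4&$2{\otimes}3{\otimes}4$; $3{\otimes}\Lambda^24$; $2{\otimes}4$; $3$&7,5,5,3,3,1; 7,5,3,3; 5,3; 3\\
&5&$3{\otimes}\Lambda^25$; $3{\otimes}5$; $5$&9,7,5,5,3,1; 7,5,3; 5\\
&6&$2{\otimes}16$; $10$&12,10,6,4; 9,1\\
&7&$27$&17,9,1\\ \hline
$E_8$&1&$64$; $14$&22,16,12,10,4; 13,1\\
&2&$\Lambda^38$; $\Lambda^28$; $8$&16,12,10,8,6,4; 13,9,5,1; 8\\
&3&$2{\otimes}\Lambda^27$; $\Lambda^37$; $2{\otimes}7$; $7$&12,10,8,6,4,2; 13,9,7,5,1; 8,6; 7\\
&4&$2{\otimes}3{\otimes}5$; $3{\otimes}\Lambda^25$; $2{\otimes}\Lambda^25$; $3{\otimes}5$; $2{\otimes}3$; $5$&8,6,6,4,4,2; 9,7,5,5,3,1; 8,6,4,2; 7,5,3; 4,2; 5\\
&5&$4{\otimes}\Lambda^25$; $5{\otimes}\Lambda^24$; $4{\otimes}5$; $\Lambda^25$; $4$&10,8,6,6,4,4,2; 9,7,5,5,3,1; 8,6,4,2; 7,3; 4\\
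&6&$3{\otimes}16$; $3{\otimes}10$; $16$; $3$&13,11,9,7,5,3; 11,9,7,3; 11,5; 3\\
&7&$2{\otimes}27$; $27$; $2$&18,16,10,8,2; 17,9,1; 2\\
&8&$56$; $1$&28,18,10; 1\\ \hline
\end{longtable}}

If $\chi^j$ is trivial, a string of dimension $k$ in $\fr_j$ adds $1$ to $d$ at $s_0=\frac{k+1}{2j}$ and adds $1$ to $d'$ at $s_0=\frac{k-1}{2j}$. This turns the second table into the first.

For example, take $(E_8,P_4)$, $s_0=\frac12$ and trivial $\chi$. There is one string of dimension $j-1$ in $\fr_j$ for each of $j=2,\dots,6$, and one of dimension $j+1$ for each of $j=1,\dots,4$. So $d=5$ and $d'=4$. The pole has order $5$ and its residue is square-integrable.
\end{proof}

\begin{Rem}\label{rem:correction}
All locations and orders agree with \cite{HS}. So do all square-integrability entries, except for $(E_8,P_5,1)$ and $(E_8,P_6,\frac12)$ with quadratic $\chi$. These two are marked there as square-integrable, whereas $(d,d')$ equals $(2,2)$ and $(1,1)$ respectively.

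As a check, note that at these two points $\alpha(\lambda)$ is an integer exactly when $\alpha(\varpi)$ is even. So $\fg_0$, $\fg_1$ and $X$ are the same for quadratic $\chi$ as for trivial $\chi$. For trivial $\chi$, \cite{HS} also finds that both residues are not square-integrable.
\end{Rem}

\appendix
\section{Real Zeros of $L$-Functions}\label{sec:zeros}

Keep the general point $x\in S_1$ of Section \ref{sec:method}. For $-1<\Real\nu<0$, put $r_\nu(x)=\dim[\fg_\nu,x]$. By semicontinuity, $r_\nu(x)\geq r_\nu(e)$. Call $\nu$ \emph{critical} if this inequality is strict. This is a condition on $\fg$ and the order of $\chi$, and it does not involve $F$.

\begin{Prop}\label{prop:sharp}
At a point listed in Theorem \ref{thm:E}, the order of $E$ is the listed one if and only if $L(1+\nu)\neq0$ for every critical $\nu$. In that case the square-integrability of the residue is also as listed.
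\end{Prop}

\begin{proof}
Suppose that $\nu$ is critical and $L(1+\nu)=0$. The kernel of $\ad\bar e$ has codimension $r_\nu(e)$ in $\fg_{\nu+1}$. So there is $u\in\fg_\nu$ with $0\neq[u,x]\in\ker\ad\bar e$. By \eqref{eq:tangent}, the vector field of $u$ on $\tN$ restricts to a nowhere vanishing section of $\cV_\nu$ on $\pi^{-1}(x)$. Thus $Z$ vanishes in every $H^*(Y_\mu)$. By Proposition \ref{prop:exponents}(1), the order is less than $d$.

Conversely, suppose that no $\nu$ with $L(1+\nu)=0$ is critical. By Proposition \ref{prop:exponents} and Lemma \ref{lem:L2}, it suffices to find $(x,\fb)\in Y_\mu$ at which $\cV_\nu$ has rank $0$ for all non-critical $\nu$, with $\mu$ not negative if $d\leq d'$. By \eqref{eq:tangent}, this rank is
\begin{equation}\label{eq:rank}
\dim(\fg/\fb)_\nu+\dim\fb_{\nu+1}-r_\nu(e).
\end{equation}

\emph{The case $d=d'+1$.} Here $\lambda=h'/2$, so $\ad x:\fg_\nu\to\fg_{\nu+1}$ is bijective. If $\nu$ is not critical, then $\ad e$ is bijective as well. It preserves $\fn$ and $\bar\fn$, so $r_\nu(e)=\dim\bar\fn_\nu+\dim\fn_{\nu+1}$. Hence \eqref{eq:rank} vanishes for $\fb=\fb_{w_0}$.

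\emph{The case $d\leq d'$.} Let $m$ be the least common denominator of the numbers $\alpha(\lambda)$. Then $\alpha(\lambda)$ is an integer exactly when $m$ divides $\alpha(\varpi)$. If $m=1$, then \eqref{eq:NV} holds, so assume that $m>1$.

We claim that the order $o$ of $\chi$ divides $m$. If not, $\operatorname{lcm}(o,m)$ is a proper multiple of $m$. It divides every $j$ which contributes to $d$, and $j\leq6$, so it equals $4$ or $6$. The strings with $j=4,6$ then leave only $o=4$ and the points
\[
(E_7,P_4,\tfrac12),\quad(E_8,P_3,1),\quad(E_8,P_4,1),\quad(E_8,P_5,1),\quad(E_8,P_6,\tfrac12).
\]
All of these have $d'=0$, contrary to our assumption. This proves the claim.

It follows that $\fg_0$ is the full centralizer of $\lambda$. Take $\mathfrak a$, $\fl$, $\fv$ and $\fb$ from the proof of Lemma \ref{lem:L2}, so that $\mu$ is not negative. Now $\mathfrak a$ is a Cartan subalgebra of the centralizer of the triple in all of $\fg$. So $x$ is distinguished in $\fl$, and hence even in $\fl$ \cite[Theorem 8.2.3]{CM}. Therefore $\fl_\nu=\fl_{\nu+1}=0$.

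The eigenvalues of $z$ are $\leq0$ on $\fv$ and $\geq0$ on the opposite nilradical $\bar\fv$. By $\mathfrak{sl}_2$-theory, $\ad x$ maps $\fv_\nu$ onto $\fv_{\nu+1}$ and is injective on $\bar\fv_\nu$. Thus $r_\nu(x)=\dim\bar\fv_\nu+\dim\fv_{\nu+1}$. So \eqref{eq:rank} equals $r_\nu(x)-r_\nu(e)$, which is $0$ for non-critical $\nu$.
\end{proof}

\begin{Rem}
Critical characters do occur. Take $(E_7,P_4,\frac12)$ with $\chi$ of order $4$, so that $d=1$ and $d'=0$. Let $\nu$ be the character $\chi|\cdot|^{-1/2}$. The one-dimensional string in $\fr_1$ lies in $\fg_{\nu+1}=[\fg_\nu,x]$, but not in $[\fg_\nu,e]$. So $\nu$ is critical. The only other candidate is $-1-\nu$. This pole therefore exists if and only if $L(\frac12,\chi)\neq0$, and no proof of the tables can dispense with that non-vanishing.
\end{Rem}

\end{document}
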